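\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\WDP}{W_{\mathrm{DP}}}
\newcommand{\WALG}{W_{\mathrm{ALG}}}
\newcommand{\cDP}{c_{\mathrm{DP}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\EWP}{\textup{\textsc{Enclosure-with-Penalties}}}

\title{Separating Few Objects from Many with a Single Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Biedl, Colin de Verdi\`ere, Frati, Lubiw, and Rote. Consider interior-disjoint polygons with $n$ vertices, of which $k$ must be enclosed while each of the others carries a non-negative penalty. A weakly simple closed curve that avoids the polygon interiors, encloses the $k$ polygons, and minimizes length plus enclosed penalties can be computed in $O(3^kn^3)$ time and $O(2^kn^2)$ space. The same bounds hold for enclosing faces of a weighted plane graph.

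We measure enclosure modulo~2 and admit degenerate triangles. The dynamic program then has a single rule, and it is justified by triangulating an ordinary simple polygon. No decomposition theory of weakly simple polygons and no results on shortest homotopic paths are needed.
\end{abstract}

\section{Introduction}

\subsection{Problem statement and results}

How short can a closed curve be if it has to surround some given objects and leave others outside? The question is NP-hard already for points in the plane~\cite{ER}. Biedl, Colin de Verdi\`ere, Frati, Lubiw, and Rote~\cite{BCFLR} showed that it is fixed-parameter tractable in the number of objects to be surrounded. We give a simpler proof of their result, with the same bounds, in both of their settings.

\paragraph{The Geometric Setting.}
\textbf{Input.} Interior-disjoint simple polygons with $n$ vertices in total. They form a set $R$ of $k\ge1$ \defn{required} polygons and a set $O$ of \defn{optional} ones, and each $P\in O$ has a \defn{penalty} $\pi_P\in[0,\infty]$.

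\textbf{Output.} Among the weakly simple polygons that avoid the interiors of the input polygons and enclose $R$, one that minimizes its length plus the penalties that it encloses.

\begin{theorem}[{\cite[Theorem 1.1]{BCFLR}}]\label{thm:geom}
The geometric problem has an algorithm that uses $O(3^kn^3)$ time and $O(2^kn^2)$ space.
\end{theorem}

\paragraph{The Graph Setting.}
\textbf{Input.} A simple connected plane graph $G$ with $n$ vertices and positive edge weights. Of its bounded faces, $k\ge1$ are required, and the others have penalties in $[0,\infty]$.

\textbf{Output.} Among the weakly simple closed walks in $G$ that enclose the required faces, one that minimizes its weight plus the penalties that it encloses.

\begin{theorem}[{\cite[Theorem 1.2]{BCFLR}}]\label{thm:graph}
The graph problem has an algorithm that uses $O(3^kn^3)$ time and $O(2^kn^2)$ space.
\end{theorem}

Both statements follow from the main theorem of~\cite{BCFLR}, which is Theorem~\ref{thm:main} below.

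\subsection{Our approach}

We keep the plan of Biedl et al. A closed walk is assembled from triangles, recording which required objects are covered and ignoring self-crossings, and its edges are reordered at the end. Three changes remove most of the work of carrying out this plan.

\paragraph{Parity.}
We let an arbitrary closed curve enclose the points of odd winding number. Orientations then play no role. Gluing \emph{any} triangles, including clockwise and flat ones, gives a curve that encloses only points covered by these triangles, so the recursion cannot underestimate the cost.

\paragraph{Triangulating a nearby simple polygon.}
Biedl et al.\ equip a weakly simple polygon with a combinatorial certificate and divide it into corridors and chambers joined at transition vertices. This leads to two tables, four recursive rules, and a four-case induction for each direction of the correctness proof \cite[Sections 2 and~4]{BCFLR}. We triangulate a nearby simple polygon instead and move its vertices back. Corridors and cut points collapse to flat triangles, which need no separate treatment. One table and one rule suffice, and no parameter has to count edges.

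\paragraph{Reversing part of a curve.}
Parity is unchanged when we reverse a closed curve between two visits to a point. This one operation shows that an optimal walk has no crossing edges, bounds its number of edges, and reorders it into a weakly simple polygon. The only other geometric tool is a convex-hull shortcut inside a triangle, which replaces the appeal to shortest homotopic paths~\cite{HS} in \cite[Section~6]{BCFLR}.

\subsection{Related work}

\paragraph{Earlier proofs.}
The only proofs that we know of are those in the conference and journal versions of~\cite{BCFLR}. Besides the overall plan, we take from there the common framework, the reference points, and the idea of excluding crossings by optimality. We also follow them in using Knuth's extension of Dijkstra's algorithm~\cite{Knuth} and the triangle queries of Eppstein, Overmars, Rote, and Woeginger~\cite{EORW}. Biedl et al.\ use parity to analyze their reordering step, but signed winding numbers to analyze their recursion. Parity is also a familiar tool in other separation problems~\cite{CG,SN}.

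\paragraph{Classical ingredients.}
The recursion combines that for optimal polygon triangulations~\cite{Klincsek} with the subset recursion of Dreyfus and Wagner~\cite{DW}. The reversal is the 2-opt move for traveling salesman tours~\cite{Croes}. It is known to reduce the number of crossings among chords in convex position; see \cite[Theorem~5]{BMS}. Replacing vertices by small disks is a standard way to study weak simplicity~\cite{CEX,BCFLR}. The reordering in Lemma~\ref{lem:reorder} is known, with a faster algorithm, from Akitaya and T\'oth~\cite{AT}; we include a proof because it is short.

\subsection{Overview}

Sections~\ref{sec:prelim} and~\ref{sec:framework} contain the definitions. The algorithm is described in Sections~\ref{sec:DP} and~\ref{sec:reorder}, proved correct in Section~\ref{sec:correct}, and implemented within the claimed bounds in Section~\ref{sec:time}.

\section{Preliminaries}\label{sec:prelim}

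\subsection{Weakly simple polygons}

A \defn{polygon} is a closed curve made of finitely many segments, which may cross and overlap. It is \defn{weakly simple} if there are simple polygons at arbitrarily small Fr\'echet distance from it. (For polygons with at least three vertices, it is equivalent to ask that arbitrarily small moves of the vertices make the polygon simple \cite[Theorem~2.1]{CEX}. We work only with the first definition.) A closed walk in a plane graph is \defn{weakly simple} if the edges can be replaced by parallel copies, one per traversal, so that no two passages through a vertex interleave in the cyclic order around it.

An \defn{$\varepsilon$-copy} of a polygon $(p_1,\dots,p_m)$ is a polygon $(q_1,\dots,q_{2m})$ in which $q_{2i-1}$ and $q_{2i}$ are within distance $\varepsilon$ of $p_i$. A polygon is \defn{untangled} if it has a simple $\varepsilon$-copy for every $\varepsilon>0$. An $\varepsilon$-copy is within Fr\'echet distance $\varepsilon$, so untangled polygons are weakly simple.

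\subsection{Winding parity}

A polygon $W$ \defn{encloses} a point $x\notin W$ if its winding number around $x$ is odd, that is, if a generic ray from $x$ crosses an odd number of its edges. For weakly simple polygons and walks, this is the usual meaning of ``inside''. We use two standard facts.
\begin{itemize}
\item[(P1)] Enclosure depends only on the multiset of undirected edges, counted modulo~2, and is not affected by subdividing edges.
\item[(P2)] Enclosure of $x$ is not affected by a continuous motion of the vertices during which no edge meets $x$.
\end{itemize}

\section{The Common Framework: Enclosure-with-Penalties}\label{sec:framework}

The following problem is the one defined in \cite[Section~3]{BCFLR}.

\medskip\noindent\textbf{Input:}
\begin{itemize}
\item Pairwise disjoint open regions, called \defn{objects}. Each is a face of some connected straight-line plane graph and is given by its boundary walk. These walks have $n$ vertices in total. Their vertex set is $V$, and no point of $V$ lies in the interior of an object edge. The \defn{free space} $F$ is the complement of the union of the objects.
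\item A set $R$ of $k\ge1$ bounded objects, and a penalty $\pi_P\in[0,\infty]$ for each object $P$ in the set $O$ of remaining objects. One object of $O$ may be unbounded.
\item An arbitrary positive weight for each \defn{squeezed edge}, meaning an object edge with objects on both sides. This weight is spread uniformly along the edge. Everywhere else in $F$, weight is Euclidean length.
\end{itemize}
Objects are connected, so a polygon $W$ in $F$ encloses either all points of an object or none, and it never encloses an unbounded object. The \defn{cost} $c(W)$ is the weight $w(W)$ plus the penalties of the enclosed objects of~$O$.

\medskip\noindent\textbf{Output:} A weakly simple polygon in $F$ that encloses $R$ and has least cost.

\medskip
The \defn{free-space graph} $\Gamma$ has vertex set $V$. Its edges are the segments in $F$ that join two points of $V$ and contain no third one. Two edges of $\Gamma$ either cross at a point outside $V$ or share at most an endpoint.

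\begin{theorem}[{\cite[Theorem 3.1]{BCFLR}}]\label{thm:main}
\EWP\ has an algorithm that uses $O(3^kn^3)$ time and $O(2^kn^2)$ space.
\end{theorem}

Our output will be a weakly simple closed walk in a plane subgraph of $\Gamma$, and it will be cheapest among \emph{all} polygons in $F$ that enclose $R$. As in~\cite{BCFLR}, we use a real RAM in which a subset of $R$ fits in a word.

\begin{proof}[Proof of Theorems~\ref{thm:geom} and~\ref{thm:graph}, assuming Theorem~\ref{thm:main} in this form]
In the geometric setting, subdivide the polygon edges at all input vertices and give squeezed edges their Euclidean length. The edges now form a plane graph on $V$, so the size remains $O(n)$.

In the graph setting, draw $G$ with straight edges in linear time, keeping its embedding and outer face~\cite{Schnyder}. Let all faces be objects, the outer one with penalty~0. Every edge is squeezed and keeps its weight. Then $\Gamma=G$, and every closed walk in $G$ is a polygon in $F$ with the same cost.
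\end{proof}

\section{Dynamic Programming Algorithm}\label{sec:DP}

Fix a \defn{reference point} $z_P$ in each bounded object $P$, lying on no segment between two points of $V$. A \defn{triangle} $\Delta=prq$ is given by any three points of $V$. They may be collinear or equal, in which case $\Delta$ is \defn{flat}. Triangles are free to overlap objects.

We say that $\Delta$ \defn{covers} $P$ if $z_P\in\Delta$, or equivalently, if the closed polygon $(p,r,q)$ encloses $z_P$. A flat triangle covers nothing. Let $R(\Delta)$ be the set of required objects covered by $\Delta$, and let $\pi(\Delta)$ be the total penalty of the optional objects covered by $\Delta$.

\subsection{The recursion}

\begin{definition}
A \defn{triangulated walk} is a walk in $\Gamma$ together with a list of triangles, built as follows.
\begin{itemize}
\item[(T1)] Take a walk with at most one edge, and the empty list.
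\item[(T2)] Take triangulated walks from $p$ to $r$ and from $r$ to $q$, called the two \defn{parts}. Concatenate the walks, concatenate the lists, and add the triangle $prq$.
\end{itemize}
Its \defn{price} is its weight plus the sum of $\pi(\Delta)$ over its list. It has \defn{type} $(p,q,B)$, where $B\subseteq R$, if it leads from $p$ to $q$ and its list covers each object of $B$ exactly once and no object of $R\setminus B$.
\end{definition}

A walk built by (T1) has type $(p,p,\emptyset)$ and price $0$, or type $(p,q,\emptyset)$ and price $w(pq)$. A walk built by (T2) has type $(p,q,B)$ exactly if its parts have types $(p,r,B_1)$ and $(r,q,B_2)$ with
\begin{equation}\label{eq:split}
B=B_1\sqcup B_2\sqcup R(prq),
\end{equation}
where $\sqcup$ denotes disjoint union. Let $M(p,q,B)$ be the infimum of the prices of the triangulated walks of type $(p,q,B)$. Thus $M(p,q,B)$ is the smaller of the price offered by (T1), if any, and
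\begin{equation}\label{eq:rec}
\min\bigl\{\,M(p,r,B_1)+M(r,q,B_2)+\pi(prq)\bigm| r\in V;\ B_1,B_2\text{ satisfy \eqref{eq:split}}\,\bigr\}.
\end{equation}
Put
\[
\cDP:=\min_{p\in V}M(p,p,R).
\]
Lemma~\ref{lem:dijkstra} will show, directly from the definitions, how to compute all finite values of $M$ together with walks that attain them. If $\cDP$ is finite, let $\WDP$ be the closed walk found for it.

\subsection{The price bounds the cost}

\begin{lemma}\label{lem:sound}
A triangulated walk $W$ of type $(p,p,R)$ encloses $R$, and $c(W)$ is at most its price.
\end{lemma}

\begin{proof}
Count undirected segments modulo~2, ignoring those of length zero. For any triangulated walk from $p$ to $q$, the sides of its triangles add up to the edges of the walk plus the segment $pq$. This is clear for (T1), and it is preserved by (T2) because $pr$ and $rq$ cancel.

Hence the closed walk $W$ encloses precisely the objects that are covered an odd number of times. These include all of $R$, and each enclosed optional object contributes its penalty to the price at least once.
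\end{proof}

\subsection{Untangled walks are found}

\begin{lemma}\label{lem:complete}
If $W$ is an untangled closed walk in $\Gamma$ that encloses $R$, then $\cDP\le c(W)$.
\end{lemma}

\begin{proof}
Let $W=(p_1,\dots,p_m)$. Choose $\varepsilon>0$ smaller than the distance from any reference point to any segment between points of $V$. Take a simple $\varepsilon$-copy $Q=(q_1,\dots,q_{2m})$ of $W$ and triangulate it by diagonals. Now move every $q_i$ straight to its vertex $\bar q_i:=p_{\lceil i/2\rceil}$ of $W$.

Each segment $q_iq_j$ stays within distance $\varepsilon$ of $\bar q_i\bar q_j$, so it never meets a reference point. Before the motion, a reference point lies in exactly one triangle if $Q$ encloses it, and in none otherwise. By (P2), the moved triangles therefore cover each object enclosed by $W$ exactly once, and they cover no other object.

For every side or diagonal $q_iq_j$ with $i<j$, consider the walk $\bar q_i,\dots,\bar q_j$, with immediate repetitions suppressed, and the moved triangles whose indices all lie between $i$ and $j$. By induction on $j-i$, they form a triangulated walk: use (T1) if $j=i+1$, and otherwise use (T2) with the triangle $q_iq_lq_j$ for which $i<l<j$.

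Take $(i,j)=(1,2m)$ and append the edge $p_mp_1$ by (T2), which adds only a flat triangle. This makes $W$ a triangulated walk of type $(p_1,p_1,R)$ and price $c(W)$.
\end{proof}

\section{Reordering and Final Output}\label{sec:reorder}

\begin{lemma}[Reordering]\label{lem:reorder}
Let $W$ be a closed walk in $\Gamma$ with $m\ge3$ edges, no two of which cross. In $O(m^3)$ time and $O(m^2)$ space, we can find an untangled closed walk $W'$ with the same multiset of undirected edges. It is also a weakly simple walk in the plane graph formed by these edges.
\end{lemma}

\begin{proof}
Draw a circle of small radius $\varepsilon$ around each vertex. Represent each traversal of an edge $pq$ by its own \emph{strand}, a segment parallel and very close to $pq$ that runs from the circle of $p$ to the circle of $q$. The strands can be chosen pairwise disjoint, with a cyclic order of their ends on each circle that does not depend on $\varepsilon$. This order is found by sorting. Join consecutive strands of $W$ by chords of the circles. We obtain a polygon whose only self-intersections are crossings between chords.

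As long as there are two crossing chords, traversed from $a$ to $b$ and from $c$ to $d$, replace them by $ac$ and $bd$ and reverse the part of the polygon from $b$ to $c$. The result is again a single polygon through all strands.

Each exchange lowers the number of crossing pairs. The two new chords do not cross each other. Any third chord of the same circle splits $\{a,b,c,d\}$ in one of three ways. For a split $0:4$, it crosses none of the chords in question. For $1:3$, it crosses one old and one new chord. For $2:2$, it already crossed both old chords.

So the polygon is simple after at most $\binom m2$ exchanges. Each exchange takes $O(m)$ time, including the update of a list of all crossing pairs. Let $W'$ be the walk obtained by shrinking the circles to their centers. The exchanges depend only on the cyclic orders, so $W'$ has a simple $\varepsilon$-copy for every small $\varepsilon$. The strands and the non-crossing chords also show that $W'$ is weakly simple as a walk.
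\end{proof}

The algorithm applies this lemma to $\WDP$ and outputs the resulting walk $\WALG$. The next section shows that $\WDP$ exists and satisfies the hypothesis.

\section{Correctness Proof}\label{sec:correct}

\subsection{Shortening}

A polygon \defn{turns} at a vertex if its directions of arrival and departure differ.

\begin{lemma}[Shortening]\label{lem:short}
For every polygon $W$ in $F$ that encloses $R$, there is a closed walk $W'$ in $\Gamma$ that encloses the same objects and has $w(W')\le w(W)$. If $W$ turns at a point outside $V$, we can achieve $w(W')<w(W)$.
\end{lemma}

\begin{proof}
We remove the vertices of $W$ outside $V$ one at a time, starting with one at which $W$ turns, if there is any. Before each step and at the end, we subdivide the edges at all points of $V$. The final polygon is then a walk in $\Gamma$.

Let $b\notin V$ be a vertex with neighbors $a$ and $c$. If the three points are collinear, replace the path $abc$ by $ac$, or by the single point $a$ if $a=c$. By (P1), the same objects are enclosed. The weight does not grow, and it drops if $W$ turns at $b$.

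Otherwise, let $T$ be the closed triangle with corners $a,b,c$, and let $K$ be the convex hull of $\{a,c\}\cup(V\cap T)$. The path $abc$ has no point of $V$ in its interior, so it meets $K$ only in $a$ and $c$. Let $\gamma$ be the boundary path of $K$ from $a$ to $c$ that faces $b$; if $K$ is a segment, then $\gamma=ac$. The paths $abc$ and $\gamma$ bound the connected open region $U=\operatorname{int}(T)\setminus K$. We claim that $U\subseteq F$.

Suppose that an object edge $e$ contains a point $x\in U$. Since $K$ is convex, one of the two pieces into which $x$ cuts $e$ misses $K$. This piece ends at a point of $V$, which must lie outside $T$. So it leaves $T$ through an interior point of the path $abc$. There the path passes from one side of $e$ to the other and thus meets an object, which is impossible. Hence $U$ meets no object boundary, and it suffices to find one free point in $U$.

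Object edges do not cross, since objects are disjoint. Therefore, in a small disk around $b\notin V$, the free space is the whole disk, a half-disk, or a diameter. This set is convex and contains initial pieces of $ba$ and $bc$, so it contains the points of $U$ close to $b$. The claim follows.

Now replace $abc$ by $\gamma$. This path lies in $F$, and its inner vertices belong to $V$. Enclosure changes only in $U$, so the same objects are enclosed. Both paths border the free region $U$, so neither runs along a squeezed edge, and their weights are their Euclidean lengths. Finally, the convex path $\gamma$ inside $T$ is strictly shorter than $abc$.
\end{proof}

\subsection{Optimal walks}

Let $\OPT$ be the infimum of $c(W)$ over all polygons $W$ in $F$ that enclose $R$, weakly simple or not. An \defn{optimal walk} is a closed walk in $\Gamma$ that encloses $R$ and has cost $\OPT$.

\begin{lemma}\label{lem:opt}
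The value $\OPT$ is finite, and an optimal walk exists. Every optimal walk has at most $6n$ edges, no two of which cross.
\end{lemma}

\begin{proof}
Any two points of $F$ are joined by a polygonal path in $F$: follow the segment between them, and bypass each object along its boundary walk. Link the boundary walks of the required objects by such paths, each traversed there and back. This polygon encloses exactly the objects of $R$, so its cost is finite. By Lemma~\ref{lem:short}, $\OPT$ is also the infimum over the closed walks in $\Gamma$ that enclose $R$. It is attained, because only finitely many walks have weight below a given bound.

Suppose that an optimal walk has two crossing edges, or traverses some edge twice in the same direction. In both cases it passes twice through a point $x\notin V$, in directions $u$ and $v$ with $u\ne-v$. Make both visits into vertices and reverse the part between them. This preserves the weight and, by (P1), the enclosed objects. The new polygon arrives at $x$ in direction $u$ and leaves in direction $-v$, so it turns at $x$. Lemma~\ref{lem:short} now gives a cheaper walk, a contradiction.

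Thus the walk lies in a simple plane graph on $V$, which has fewer than $3n$ edges, and it uses each edge at most twice.
\end{proof}

\subsection{Conclusion of the correctness proof}

\begin{theorem}\label{thm:correct}
$\WDP$ is an optimal walk, and $\WALG$ is a weakly simple polygon in $F$ that encloses $R$ and has cost $\OPT$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:opt} and~\ref{lem:reorder}, every optimal walk can be reordered into an untangled walk, which is still optimal by (P1). Since an optimal walk exists, Lemma~\ref{lem:complete} gives $\cDP\le\OPT<\infty$. By Lemma~\ref{lem:sound}, $\WDP$ encloses $R$ and $c(\WDP)\le\cDP$. Hence $\WDP$ is itself an optimal walk, and its reordering $\WALG$ is optimal and untangled.
\end{proof}

\section{Runtime of a Dijkstra-Style Algorithm}\label{sec:time}

\subsection{The algorithm}

The recursion~\eqref{eq:rec} has cyclic dependencies, but a triangulated walk is never cheaper than one of its parts. We can therefore evaluate it by Knuth's method~\cite{Knuth}.

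Give each type $s$ a tentative value $d(s)$. Initially this is the price offered by (T1), or $\infty$ if there is none, and all types are unsettled. Repeat the following steps while some unsettled type has a finite value.
\begin{enumerate}
\item Settle an unsettled type $s$ of least value.
\item Go through all pairs of settled types $s_1=(p,r,B_1)$ and $s_2=(r,q,B_2)$ such that $s\in\{s_1,s_2\}$ and the sets $B_1,B_2,R(prq)$ are disjoint. Let $B$ be their union. If $(p,q,B)$ is unsettled and its value exceeds $d(s_1)+d(s_2)+\pi(prq)$, lower it to this sum and record $s_1,s_2$ as its parts.
\end{enumerate}

\begin{lemma}\label{lem:dijkstra}
Every type $s$ with $M(s)<\infty$ is settled with $d(s)=M(s)$. A walk attaining this value can be read off in time linear in its number of edges.
\end{lemma}

\begin{proof}
Every finite $d(s)$ is the price of a triangulated walk of type $s$, obtained by unfolding the records. So $d\ge M$. Assume that $d=M$ for all types settled so far, and consider any triangulated walk of finite price $\mu$ whose type is unsettled. Descend into a part of unsettled type for as long as there is one. We stop at a walk of price at most $\mu$ and unsettled type $t$ that either comes from (T1) or has two parts of settled types. In both cases $d(t)\le\mu$. Hence the loop continues, and the type $s$ chosen next has $d(s)\le\mu$. Applying this to the walks of type $s$ gives $d(s)\le M(s)$.

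A walk without edges is never a recorded part. Indeed, joining it to another walk adds a flat triangle and reproduces the type of that other walk, which is already settled. So a record unfolds into a binary tree with one leaf per edge.
\end{proof}

\subsection{Preprocessing}

Each of the following tasks takes $O(n^3)$ time and $O(n^2)$ space by brute force.

\paragraph{The graph $\Gamma$.}
A segment $pq$ is an edge of $\Gamma$ exactly if it contains no third point of $V$, crosses no object edge, and has its midpoint in $F$. This takes $O(n)$ time to test. Its weight is its length, unless it is a squeezed edge.

\paragraph{Reference points.}
For each bounded object $P$, choose a ray that leaves a vertex $v$ of $P$ into $P$ and contains no other point of $V$. Intersect it with all segments between points of $V$. Place $z_P$ halfway between $v$ and the first intersection other than $v$.

\paragraph{Triangles.}
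We use the method of~\cite{EORW}. Let the reference points carry finite non-negative numbers $\lambda_P$. For $p,q\in V$ with $x$-coordinates $x(p)<x(q)$, tabulate the sum $S(p,q)$ of the $\lambda_P$ for which $x(p)\le x(z_P)<x(q)$ and $z_P$ lies below $pq$. Set $S(q,p)=-S(p,q)$, and set $S(p,q)=0$ if $x(p)=x(q)$. In
\[
\bigl|\,S(p,r)+S(r,q)+S(q,p)\,\bigr|,
\]
the points below the triangle $prq$ cancel, and the points inside it are counted once, all with the same sign. So this is the sum of $\lambda_P$ over the covered objects.

We build three such tables. The first uses the finite penalties. The second uses $\lambda_P=1$ for the objects of infinite penalty. The third uses $\lambda_P=2^{i-1}$ for the $i$th required object. All unspecified numbers are~$0$. The tables give $\pi(\Delta)$ and the bit vector of $R(\Delta)$ in constant time.

\subsection{Runtime analysis}

There are at most $2^kn^2$ types, each stored in constant space. When a type with set $B$ is settled, Step~2 tries a third vertex, a subset of $R\setminus B$, and two orders of the parts. The total number of trials is at most
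\[
n^2\sum_{B\subseteq R}2n\cdot2^{k-|B|}=2\cdot3^kn^3 .
\]
We keep the unsettled types in a Fibonacci heap, which supports decreasing a value in constant amortized time and extracting the minimum in logarithmic amortized time~\cite{FT}. So each trial takes $O(1)$ time. Each execution of Step~1 takes $O(k+\log n)=O(n)$ time, for a total of $O(2^kn^3)$.

By Theorem~\ref{thm:correct} and Lemma~\ref{lem:opt}, $\WDP$ has at most $6n$ edges. It is therefore extracted in $O(n)$ time and reordered in $O(n^3)$ time and $O(n^2)$ space. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Extensions and Open Problems}

\paragraph{Extensions.}
Biedl et al.\ also treat point objects, an inverted problem, and negative penalties, and they prove conditional lower bounds. We have not revisited these further results.

\paragraph{Avoiding the drawing.}
They also point out that no purely combinatorial formulation of their graph algorithm is known. Our version still needs a straight-line drawing to decide which faces a triangle covers, so that question remains.

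\begin{thebibliography}{99}\small

\bibitem{AT} H.~A. Akitaya and C.~D. T\'oth. Reconstruction of weakly simple polygons from their edges. In \emph{Proc.\ ISAAC 2016}, LIPIcs 64, 10:1--10:13.

\bibitem{BCFLR} T.~Biedl, \'E.~Colin de Verdi\`ere, F.~Frati, A.~Lubiw, and G.~Rote. Finding a shortest curve that separates few objects from many. \emph{Journal of Computational Geometry}, 2026; arXiv:2504.03558. Preliminary version in \emph{Proc.\ SoCG 2025}, LIPIcs 332, 18:1--18:16. Section and theorem numbers refer to the full version.

\bibitem{BMS} A.~Biniaz, A.~Maheshwari, and M.~Smid. Flip distance to some plane configurations. \emph{Computational Geometry} 81:12--21, 2019; arXiv:1905.00791.

\bibitem{CG} S.~Cabello and P.~Giannopoulos. The complexity of separating points in the plane. \emph{Algorithmica} 74(2):643--663, 2016.

\bibitem{CEX} H.-C. Chang, J.~Erickson, and C.~Xu. Detecting weakly simple polygons. In \emph{Proc.\ SODA 2015}; arXiv:1407.3340.

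\bibitem{Croes} G.~A. Croes. A method for solving traveling-salesman problems. \emph{Operations Research} 6(6):791--812, 1958.

\bibitem{DW} S.~E. Dreyfus and R.~A. Wagner. The Steiner problem in graphs. \emph{Networks} 1(3):195--207, 1971.

\bibitem{ER} P.~Eades and D.~Rappaport. The complexity of computing minimum separating polygons. \emph{Pattern Recognition Letters} 14(9):715--718, 1993.

\bibitem{EORW} D.~Eppstein, M.~Overmars, G.~Rote, and G.~Woeginger. Finding minimum area $k$-gons. \emph{Discrete \& Computational Geometry} 7:45--58, 1992.

\bibitem{FT} M.~L. Fredman and R.~E. Tarjan. Fibonacci heaps and their uses in improved network optimization algorithms. \emph{Journal of the ACM} 34(3):596--615, 1987.

\bibitem{HS} J.~Hershberger and J.~Snoeyink. Computing minimum length paths of a given homotopy class. \emph{Computational Geometry} 4(2):63--97, 1994.

\bibitem{Klincsek} G.~T. Klincsek. Minimal triangulations of polygonal domains. \emph{Annals of Discrete Mathematics} 9:121--123, 1980.

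\bibitem{Knuth} D.~E. Knuth. A generalization of Dijkstra's algorithm. \emph{Information Processing Letters} 6(1):1--5, 1977.

\bibitem{Schnyder} W.~Schnyder. Embedding planar graphs on the grid. In \emph{Proc.\ SODA 1990}, 138--148.

\bibitem{SN} J.~Spalding-Jamieson and A.~M. Naredla. Separating two points with obstacles in the plane: improved upper and lower bounds. In \emph{Proc.\ ESA 2025}, LIPIcs 351, article 90.

\end{thebibliography}

\end{document}
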